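# A short proof of the Shang–Cheng posterior approximation theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shang and Cheng proved that, in nonparametric exponential family regression, replacing the penalized log-likelihood by a quadratic changes the posterior by $o_P(1)$ in total variation. The base prior is arbitrary, subject only to a small-ball condition. Their proof uses metric entropy, chaining, a uniform Bahadur representation and exponentially consistent tests. We derive the theorem from one elementary lemma on convex functions and two variance computations. The argument needs weaker hypotheses and gives a rate of convergence.

## 1. The theorem

### Setting

We use the setting of [SC]. Let $m\ge1$ be an integer and let $H$ be the $L^2$ Sobolev space of order $m$ on $[0,1]$. The observations $(X_i,Y_i)$, $1\le i\le n$, are independent with density
$$\exp\{yf_0(x)-A(f_0(x))+c(y,x)\}\,\pi(x).$$
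Here $f_0\in H$, and the design density $\pi$ is bounded above and away from zero. From the model and Assumption A1 of [SC] we need only
$$A\in C^3(\mathbb R),\qquad A''>0,\qquad E(\epsilon\mid X)=0,\qquad E\epsilon^2<\infty,\tag{M}$$
where $\epsilon=Y-A'(f_0(X))$. The last two properties follow from the usual mean and variance formulas for an exponential family.

Put $w=A''\circ f_0$, a continuous positive function, and
$$V(g)=E[w(X)g(X)^2],\qquad U(g)=\int_0^1 (g^{(m)})^2 .$$
Since $H$ embeds compactly in $L^2$, the spectral theorem gives a basis $(\varphi_\nu)$ of $H$ such that, for $g=\sum g_\nu\varphi_\nu$,
$$V(g)=\sum g_\nu^2,\qquad U(g)=\sum\rho_\nu g_\nu^2,\qquad 0=\rho_1=\dots=\rho_m<\rho_{m+1}\le\cdots .$$
Let $\gamma_\nu=1$ for $\nu\le m$ and $\gamma_\nu=\rho_\nu$ for $\nu>m$. Given $h=h_n\in(0,1]$, set
$$\lambda=h^{2m},\qquad J(g)=\sum\gamma_\nu g_\nu^2,\qquad \|g\|^2=V(g)+\lambda J(g).$$

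Write $\mathbb P_n$ for the sample average and $\mathbb P$ for the population average. The negative penalized log-likelihood is
$$F(f)=\mathbb P_n[A(f(X))-Yf(X)]+\tfrac\lambda2J(f).$$
It is $C^2$ and strongly convex on $H$, so it has a unique minimizer $\hat f$, the smoothing spline estimate. Put
$$Q(f)=\tfrac12\|f-\hat f\|^2 .$$

Let $\Pi$ be any Borel probability measure on $H$. For a continuous function $G$ that is bounded below, let $\mu_G$ be the probability measure proportional to $e^{-nG}\,d\Pi$. The prior is $\mu_{\lambda J/2}$, so the posterior is $\mu_F$. The approximating measure, called $P_0$ in [SC], is $\mu_Q$. We write $d(\mu,\mu')=\sup_B|\mu(B)-\mu'(B)|$.

Finally, fix $\psi>0$ and put $s=m+\psi/2$. The smoothness condition of [SC] on $f_0=\sum f^0_\nu\varphi_\nu$ is
$$\sum\gamma_\nu^{s/m}(f_\nu^0)^2<\infty.\tag{S}$$
Their prior mass condition is that, for fixed constants $c_0,c_1>0$,
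$$\Pi(\|f-f_0\|\le t)\ge c_1\exp(-c_0t^{-1/s})\qquad\text{for all } t\ge h^s.\tag{A2}$$

### Statements

**Theorem A** ([SC, Theorem 3.2]). *Assume A1, (A2) and (S). Let $m>1+\sqrt3/2$, $0<\psi<m-\frac12$ and $h\asymp n^{-a}$, where*
$$\max\Big\{\frac2{6m+3\psi-1},\ \frac{2m}{2m(4m+2\psi-3)+1},\ \frac1{4m}\Big\}<a\le\frac1{2m+1}.$$
*Then $d(\mu_F,\mu_Q)\to0$ in probability.*

We prove a stronger statement. Put
$$r=(nh)^{-1/2}+h^s,\qquad \eta=nr^3h^{-1/2},$$
and note that $nr^2\ge1/h\ge1$.

**Theorem 1.** *Let $m\ge1$ and $0<\psi\le2m$. Assume (M), (S) and, for some constant $K\ge1$,*
$$\Pi(\|f-f_0\|\le Kr)\ge e^{-Knr^2}.\tag{P}$$
*If $\eta\to0$, then $d(\mu_F,\mu_Q)=O_P(\eta)$.*

**Theorem 1 implies Theorem A.** Taking $t=h^s\le r$ in (A2) gives $\Pi(\|f-f_0\|\le r)\ge c_1e^{-c_0/h}$. This implies (P), because $nr^2\ge1/h\ge1$. Next,
$$\eta\asymp n^{-1/2}h^{-2}+nh^{3s-1/2}.$$
So for $h\asymp n^{-a}$ we have $\eta\to0$ exactly when
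$$\frac2{6m+3\psi-1}<a<\frac14.\tag{1}$$
This range contains the range in Theorem A, where $m\ge2$ and hence $a\le1/5$.

Remark 3.1 of [SC] extends Theorem A to bandwidths satisfying a list (R) of nine rate conditions. That version follows too, since (R) implies $h\to0$ and $\eta(\log n)^{3/2}\to0$.

## 2. Previous work and what is new

The only earlier proof of Theorem A that I know is the original one. It rests on all of Part II of the supplement to [SC]. The table shows what replaces each of its parts.

| In [SC] | Here |
|---|---|
| Sobolev entropy, Hilbert space exponential inequalities and chaining (Lemmas A.10, A.11) | The two variance bounds (6) |
| A family of $f$-dependent norms, two fixed-point arguments and a uniform Bahadur representation (Lemmas A.7–A.9, A.12) | The slope of $F$ along a ray |
| Two families of tests, a Hellinger comparison and three successive localizations of the posterior (Lemma A.13, Propositions A.4, A.1) | The convexity bound (3) |
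| Two-sided comparison of four normalizing integrals, (A.6)–(A.8) | Choosing the larger of two normalizing constants |

Later work uses concavity of the log-likelihood to obtain Gaussian approximations without empirical process theory. Spokoiny and Panov [SP] treat Gaussian priors, with an extension to log-concave ones, and assume exponential moments for the score. Spokoiny [Sp] and Katsevich and Spokoiny [KS] bound the error of the Laplace approximation on $\mathbb R^p$ in terms of an effective dimension. Brunel [Br] treats log-concave posteriors in fixed dimension.

These arguments use the Gaussian or log-concave structure of the prior, together with Gaussian integrals or tail bounds. They do not give Theorem A, in which $\Pi$ may even be purely atomic. Theorem A also uses the population information at $f_0$, whereas the Laplace approximation uses the observed Hessian at the mode.

The individual devices below are familiar. Localization by convexity appears in Hjort and Pollard [HP] for minimizers, and in [SP, Sp, KS, Br] for posteriors. Bounding a posterior denominator by prior mass is standard [GGV]. The second-moment bound for an empirical Gram matrix is standard in series estimation [Ne]. The radius $r$ and the split into a ball and its complement come from [SC].

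**What is new** is the reduction of Theorem A to Lemma 2, a deterministic bound valid for every base measure. The posterior need not be log-concave: it is enough that its density with respect to $\Pi$ is. The resulting proof needs no preliminary consistency theorem, and its only probability inequality is Markov's. It also gives the rate $\eta$ and replaces the nine conditions (R) by the single condition $\eta\to0$. I do not claim that this rate is optimal.

## 3. A lemma on convex functions

**Lemma 2.** *Let $F$ be a convex $C^2$ function on a Hilbert space, with a minimizer $\hat f$, and let $Q(f)=\frac12\|f-\hat f\|^2$. Suppose that a point $f_0$ and numbers $R>0$ and $0\le\delta\le\frac12$ satisfy, for all $g$,*

*(a) $|F'(f_0)g|\le R\|g\|$;*

*(b) $\big|F''(f)[g,g]-\|g\|^2\big|\le\delta\|g\|^2$ whenever $\|f-f_0\|\le8R$.*

*Then, for every Borel probability measure $\Pi$,*
$$d(\mu_F,\mu_Q)\le18\,\delta nR^2+\frac{e^{-2nR^2}}{\Pi(\|f-f_0\|\le R)}.$$

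**Proof.** *The minimizer.* Consider a ray $f_0+tu$ with $\|u\|=1$. The slope of $F$ along it is at least $-R$ at $t=0$. It grows at rate at least $\frac12$ for $t\le8R$, and it never decreases. So it is positive for all $t>2R$. Hence $\|\hat f-f_0\|\le2R$.

Subtract a constant so that $F(\hat f)=0$. This does not change $\mu_F$. Let $B=\{f:\|f-\hat f\|\le6R\}$. Since (b) holds on $B$ and $F'(\hat f)=0$, Taylor's formula gives
$$|F-Q|\le\delta Q\le18\,\delta R^2\qquad\text{on }B.\tag{2}$$

*The tails.* Let $G$ be either $F$ or $Q$, so that $\frac12Q\le G\le\frac32Q$ on $B$. Then $G\ge9R^2$ on the boundary of $B$. Since $G$ is convex and $G(\hat f)=0$, the same bound holds everywhere outside $B$. On the other hand, if $\|f-f_0\|\le R$, then $\|f-\hat f\|\le3R$ and $G(f)\le\frac34(3R)^2\le7R^2$. Therefore
$$\mu_G(B^c)\le\frac{e^{-9nR^2}}{e^{-7nR^2}\,\Pi(\|f-f_0\|\le R)}.\tag{3}$$

*The comparison.* Label $\mu_F,\mu_Q$ as $\mu_1,\mu_2$ so that $\mu_1$ has the larger normalizing constant $\int e^{-nG}d\Pi$. Then
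$$\frac{d\mu_2}{d\mu_1}\ge e^{-n|F-Q|}\ge1-n|F-Q|.$$
Consequently
$$d(\mu_1,\mu_2)=\int\Big(1-\frac{d\mu_2}{d\mu_1}\Big)_+d\mu_1\le n\sup_B|F-Q|+\mu_1(B^c).$$
Now apply (2) and (3). ∎

## 4. Proof of Theorem 1

We check (a) and (b). The letter $C$ denotes constants that may change from line to line. They do not depend on $n$, $h$ or the number $M$ chosen in Step 4.

**Step 1: the supremum norm.** Sobolev's inequality on $[0,1]$ states that
$$\|u\|_\infty^2\le C\int_0^1\big(u^2+(u^{(m)})^2\big).$$
Apply it to $u(t)=g(x+ht)$ for each $x\in[0,1-h]$. Since $w\pi$ is bounded away from zero and $U\le J$, we get
$$\|g\|_\infty^2\le \frac Ch\Big(\int_0^1g^2+h^{2m}U(g)\Big)\le \frac Ch\|g\|^2.\tag{4}$$
Let $(e_j)$ be an orthonormal basis of $(H,\|\cdot\|)$. By (4), evaluation at $x$ is a linear functional of squared norm at most $C/h$. By Parseval's identity,
$$\sum_je_j(x)^2\le C/h\qquad\text{for all }x.\tag{5}$$

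**Step 2: two variances.** Define $\Delta_1,\Delta_2\ge0$ by
$$\Delta_1^2=\sum_j\big(\mathbb P_n[\epsilon e_j]\big)^2,\qquad \Delta_2^2=\sum_{j,k}\big((\mathbb P_n-\mathbb P)[we_je_k]\big)^2 .$$
Each term is the square of an average of $n$ independent centered variables. So (5) gives
$$
\begin{aligned}
E\Delta_1^2&=\frac1n\,\mathbb P\Big[\epsilon^2\sum_je_j^2\Big]\le\frac C{nh}\le Cr^2,\\
E\Delta_2^2&\le\frac1n\,\mathbb P\Big[w^2\Big(\sum_je_j^2\Big)^2\Big]\le\frac C{nh^2}\le\frac{Cr^2}h .
\end{aligned}\tag{6}
$$
Expand any $g\in H$ in the basis $(e_j)$. The expansion converges uniformly by (4), and Cauchy–Schwarz gives
$$|\mathbb P_n[\epsilon g]|\le\Delta_1\|g\|,\qquad |(\mathbb P_n-\mathbb P)[wg^2]|\le\Delta_2\|g\|^2.\tag{7}$$

**Step 3: the derivatives of $F$.** The first derivative is
$$F'(f_0)g=-\mathbb P_n[\epsilon g]+\sum\lambda\gamma_\nu f_\nu^0g_\nu .$$
Since $1\le s/m\le2$, we have $x^2/(1+x)\le\min(x,x^2)\le x^{s/m}$ for $x\ge0$. Hence, by (S),
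$$\sum\frac{(\lambda\gamma_\nu)^2}{1+\lambda\gamma_\nu}(f_\nu^0)^2\le\lambda^{s/m}\sum\gamma_\nu^{s/m}(f_\nu^0)^2\le Ch^{2s}.$$
Recall that $\|g\|^2=\sum(1+\lambda\gamma_\nu)g_\nu^2$. Cauchy–Schwarz and (7) give $\|F'(f_0)\|\le\Delta_1+Ch^s$, so
$$E\|F'(f_0)\|^2\le Cr^2.\tag{8}$$

For the second derivative, the penalty terms cancel:
$$F''(f)[g,g]-\|g\|^2=(\mathbb P_n-\mathbb P)[wg^2]+\mathbb P_n[(A''\circ f-w)g^2].$$
Suppose $\|f-f_0\|_\infty\le1$. Then $|A''\circ f-w|\le C\|f-f_0\|_\infty\,w$, because $A''$ is locally Lipschitz and $w$ is bounded away from zero. Also $\mathbb P_n[wg^2]\le(1+\Delta_2)\|g\|^2$ by (7). Thus
$$\big|F''(f)[g,g]-\|g\|^2\big|\le\big(\Delta_2+C(1+\Delta_2)\|f-f_0\|_\infty\big)\|g\|^2.\tag{9}$$

**Step 4: conclusion.** Fix $M\ge K$ and put $R=Mr$. By (6), (8) and Markov's inequality, the event
$$\|F'(f_0)\|\le R,\qquad\Delta_2\le Rh^{-1/2}$$
has probability at least $1-C/M^2$. On this event, (a) holds.

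Since $nr^2\ge1$, we have $Rh^{-1/2}\le M\eta\to0$. By (4), $\|f-f_0\|\le8R$ implies $\|f-f_0\|_\infty\le CRh^{-1/2}$. So for all large $n$, (9) shows that (b) holds on the same event with $\delta=CRh^{-1/2}\le\frac12$. Lemma 2 and (P) now give
$$d(\mu_F,\mu_Q)\le CM^3\eta+e^{-(2M^2-K)nr^2}\le CM^3\eta+e^{-nr^2}.$$

It remains to absorb the last term. Whether $h$ is above or below $n^{-1/(2s+1)}$, one of the two terms of $r$ is at least $n^{-s/(2s+1)}$. So $nr^2\ge n^{1/(2s+1)}$. Since $\eta\ge n^{-1/2}$, it follows that $e^{-nr^2}=o(\eta)$. As $M$ can be arbitrarily large, $d(\mu_F,\mu_Q)=O_P(\eta)$. ∎

This completes the proofs of Theorems 1 and A.

## 5. Complement: Gaussian priors

Shang and Cheng apply Theorem A to a class of Gaussian priors, through their Lemmas 3.3 and 3.4 and Theorem 3.5. Those proofs use Hájek's lemma, the Cameron–Martin theorem, a Gaussian correlation inequality and small-ball asymptotics. This application also has a short direct proof.

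**Corollary 3.** *Let $0<\psi\le2m$, and assume (M), (S) and $\eta\to0$. Under $\Pi$, let the coefficients $f_\nu$ be independent $N(0,\tau_\nu^{-2})$, where $\tau_\nu^2\asymp\gamma_\nu^{1+(\psi+1)/(2m)}$. Then the prior $\mu_{\lambda J/2}$ has independent $N(0,(\tau_\nu^2+n\lambda\gamma_\nu)^{-1})$ coefficients. The posterior is within $O_P(\eta)$ in total variation of the Gaussian measure with independent coefficients*
$$f_\nu\sim N\Big(\frac{k_\nu\hat f_\nu}{\tau_\nu^2+k_\nu},\ \frac1{\tau_\nu^2+k_\nu}\Big),\qquad k_\nu=n(1+\lambda\gamma_\nu).\tag{10}$$

**Proof.** Both $\Pi$ and $e^{-nQ}=\prod_\nu e^{-k_\nu(f_\nu-\hat f_\nu)^2/2}$ factor over the coordinates. In the law of finitely many coordinates under $\mu_Q$, the remaining factors cancel against the normalizing constant. Completing the square shows that $\mu_Q$ is the measure (10). The same argument identifies the prior. By Theorem 1, it remains to check (P).

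We use the classical estimate $\gamma_\nu\asymp\nu^{2m}$, which follows from the min–max principle. Indeed, cut $[0,1]$ into $k$ equal intervals. Rescaled copies of a bump function, one in each interval, span a $k$-dimensional space on which $U\le Ck^{2m}V$. The functions orthogonal on each interval to all polynomials of degree less than $m$ form a space of codimension $mk$. On that space $k^{2m}V\le CU$, by Poincaré's inequality.

Thus $\tau_\nu^2\asymp\nu^{2s+1}$, and (S) reads $\sum\nu^{2s}(f_\nu^0)^2<\infty$. Put $N=\lceil1/h\rceil$ and $b=N^{-s-1/2}$. Then $1+\lambda\gamma_\nu\le C\max\{1,(\nu/N)^{2m}\}$.

For the first $N$ coordinates, bound each normal density from below:
$$
\begin{aligned}
\Pi\Big(\max_{\nu\le N}|f_\nu-f_\nu^0|\le b\Big)
&\ge\prod_{\nu\le N}\frac{2b\tau_\nu}{\sqrt{2\pi}}\,e^{-\tau_\nu^2((f_\nu^0)^2+b^2)}\\
&\ge e^{-CN}\Big(\frac{N!}{N^N}\Big)^{s+1/2}\ge e^{-C'N}.
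\end{aligned}
$$
On this event, these coordinates contribute at most $CNb^2=CN^{-2s}$ to $\|f-f_0\|^2$.

Since $s>m$, the contribution of the remaining coordinates has mean at most
$$CN^{-2m}\sum_{\nu>N}\nu^{2m}\big(\nu^{-2s-1}+(f_\nu^0)^2\big)\le CN^{-2s}.$$
With probability at least $\frac12$, it is at most twice its mean. By independence,
$$\Pi(\|f-f_0\|\le Ch^s)\ge\tfrac12e^{-C'N}.$$
This gives (P), because $h^s\le r$ and $1\le N\le2nr^2$. ∎
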